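# Constraint preservation for quasi-linear hyperbolic systems: an inheritance theorem and a counterexample

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abalos proved that, under an exactness condition, a strongly hyperbolic constrained system with constant coefficients has some hyperbolic reduction whose subsidiary system is strongly hyperbolic. We prove this for quasi-linear systems and for every strongly hyperbolic reduction, under a weaker condition. For differential reductions we also allow the rank of the constraints to jump. We deduce constraint preservation for Lipschitz solutions and local existence for the full overdetermined system. Finally, we construct an involutive symmetric hyperbolic system that satisfies all the integrability conditions, yet whose constraints fail instantly for smooth data.

## 1. Setting and previous results

Let $z=(t,x,u)$ range over an open set $\Omega$, with $x\in\mathbb R^n$ or $\mathbb T^n$ and $u\in\mathbb R^d$. Consider $d$ evolution equations and $q$ constraints with smooth real coefficients:
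$$
e[u]:=\partial_tu+A^j(z)\partial_ju-f(z)=0,\qquad 
\psi[u]:=C^j(z)\partial_ju-g(z)=0. \tag{1}
$$
We assume throughout that, for every smooth $u$,
$$
\partial_t\psi+B^j(z)\partial_j\psi=C^j(z)\partial_je+L_1(e,\psi),\qquad 
M^j(z)\partial_j\psi=L_2(e,\psi). \tag{2}
$$
Here $L_1,L_2$ are linear maps depending smoothly on $(z,\partial u)$, and $M=0$ is allowed. The first main theorem of Abalos [1] derives (2) from his hypotheses (i)–(iv) on Geroch fields and integrability. For $e=0$, (2) is the *subsidiary system*.

Write $A=A^jk_j$, and likewise $B,C,M$. The second-order terms in (2) give
$$
CA=BC,\qquad MC=0. \tag{3}
$$

A *symbol* is a real matrix function, smooth on $\Omega\times(\mathbb R^n\setminus0)$ and positively homogeneous in $k$. A symbol $P$ of degree 1 is *strongly hyperbolic* if it has a *symmetrizer*: a symbol $S=S^T>0$ of degree 0 with $SP$ symmetric.

A *reduction* replaces $e$ by $e+K\psi$, where $K$ is an even symbol of degree 0. It replaces $A,B$ by
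$$A_K=A+KC,\qquad B_K=B+CK,$$
and preserves (3). The associated subsidiary systems have symbols $B_K+NM$, with $N$ of degree 0. A reduction is *differential* if $K$ is independent of $k$. It then has the form (1)–(2) again.

The best previous general results known to me are the following.

* Reula [11] found the relation $CA=BC$. For constant coefficients he deduced strong hyperbolicity of the subsidiary system, under an extra condition on the constraints.
* Abalos and Reula [2] characterized the constant-coefficient systems that have a uniformly diagonalizable reduction with real eigenvalues.
* The second main theorem of [1] treats those systems, under the condition
$$\ker M(z,k)=\operatorname{im}C(z,k)\quad\text{for all real }k\ne0. \tag{v}$$
It shows that, for *one specially chosen* $K$, some $B_K+NM$ is also uniformly diagonalizable with real eigenvalues. Section 5.2 of [1] removes (v) for constant coefficients by adding further pseudo-differential identities.
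* Abalos, Reula and Hilditch [3, §§3–4] state, referring to [1], that their Kreiss, Geroch and integrability conditions imply constraint preservation. Theorem 4 shows that this is false for variable coefficients.

The quasi-linear framework is due to Geroch [5]. Khavkine [8] assumes hyperbolicity of the subsidiary system. Smooth Cartan–Kähler theorems were proved by Kakié [7] in two variables, and by Yang [14] under hyperbolicity assumptions on the successive systems of the Cartan–Kähler construction.

## 2. New results

At a point $(z,k)$ with $k\neq 0$ real, let
$$\mathcal V=\bigcap_{i\ge0}\ker MB^i.$$
This is the largest $B$-invariant subspace of $\ker M$, and it contains $\operatorname{im}C$. Call the complex eigenvalues of $B$ on $\mathcal V/\operatorname{im}C$ the **spurious roots**. They are unchanged when $B$ is replaced by $B_K$. Under (v) there are none.

An eigenvalue $\mu$ of $A(z_0,k_0)$ **splits** unless $A(z,k)$ has only one distinct eigenvalue near $\mu$ for all $(z,k)$ near $(z_0,k_0)$.

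Say that **(S)** holds at $z$ if every polynomial row $X(k)$ with $X(k)C(z,k)=0$ equals $Q(k)M(z,k)$ for a polynomial row $Q$. Our replacement for (v) is:

> **(H)** At each $(z,k)$ where there is a spurious root, (S) holds at $z$ and no spurious root is a splitting eigenvalue of $A$.

Thus (v) implies (H). Unlike (v), condition (H) allows the rank of $C$ to jump.

**Theorem 1 (inheritance).**

(a) If there are no spurious roots, then for every strongly hyperbolic reduction $A_K$ there is a symbol $N$ such that $B_K+NM$ is strongly hyperbolic.

(b) If $A$ is strongly hyperbolic and (H) holds, there is a symbol $N$ such that $B+NM$ is strongly hyperbolic.

(c) Under (v), let $S$ symmetrize $A_K$. Then $N$ and a symmetrizer $H$ of $B_K+NM$ are given on $|k|=1$ by
$$N=-B_KM^+,\qquad H=(CS^{-1}C^T+M^TM)^{-1},$$
where $^+$ denotes the Moore–Penrose inverse. For constant coefficients no regularity of $K$ or $S$ is needed: if $S^{\pm1}$ are bounded, so are $H^{\pm1}$.

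By Kreiss's matrix theorem and [2], part (c) contains the second main theorem of [1], with "some hyperbolization" replaced by "every hyperbolization".

Below, the graph of every solution is assumed to lie in a compact subset of $\Omega$.

**Theorem 2 (preservation).** Suppose $A$ is strongly hyperbolic and (H) holds. Let $u$ be a Lipschitz solution of $e[u]=0$.

(a) If $u$ is defined on $[0,T]\times\mathbb T^n$, then $\|\psi(t)\|_{L^2}\le c\|\psi(0)\|_{L^2}$.

(b) If $u$ is defined on $[0,T]\times\{|x|\le R\}$ and $\psi(0)=0$, then $\psi=0$ for $|x|<R-ct$.

The constant $c$ depends only on the system, the domain, the compact set and the Lipschitz norm of $u$.

**Theorem 3 (existence).** Let $\Omega=\mathbb R\times\mathbb T^n\times U$. Assume one of the following:

(a) there are no spurious roots, and $A|_{\ker C}$ has a smooth symmetrizer on the bundle $\ker C$;

(b) $A$ is strongly hyperbolic and (H) holds.

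Let $s>n/2+1$, and let $u_0\in H^s(\mathbb T^n;U)$ satisfy the constraints at $t=0$. Then for some $T>0$ the full system (1) has a unique solution
$$u\in C([0,T];H^s)\cap C^1([0,T];H^{s-1}),\qquad u(0)=u_0.$$
It is smooth if $u_0$ is. Any two Lipschitz solutions satisfy $\|u(t)-\tilde u(t)\|_{L^2}\le c\|u(0)-\tilde u(0)\|_{L^2}$, with $c$ depending on their bounds.

Case (a) assumes no hyperbolic reduction. Its symmetrizer condition is also necessary for a strongly hyperbolic reduction to exist, because $A_K=A$ on $\ker C$.

**Theorem 4 (condition (H) cannot be omitted).** There are systems of each of the following kinds:

(a) linear, with smooth coefficients, in $3+1$ dimensions, and with $M=0$;

(b) quasi-linear, with polynomial coefficients, in $4+1$ dimensions;

which have these properties. They satisfy (i)–(iv) of the first main theorem of [1], they satisfy (S), they are involutive, and all $A^j$ are symmetric. Nevertheless there are smooth data satisfying the constraints for which (1) has no $C^1$ solution in any neighbourhood of the origin in $\{t\ge0\}$.

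In these examples the evolution equations have a smooth local solution, and it violates the constraints at arbitrarily small times. I do not claim that (H) is necessary for each individual system, or that the speed in Theorem 2(b) is optimal.

## 3. Proof of Theorem 1

### 3.1 Spurious roots

**Lemma 5.**

1. If there are no spurious roots, $\operatorname{rank}C$ is locally constant.
2. Where (S) holds, every spurious root is an eigenvalue of $A$.
3. A number $\lambda$ is a spurious root if and only if $\begin{pmatrix}-C&B-\lambda\\0&M\end{pmatrix}$ has rank less than $q$.

*Proof.* (1) We have $\operatorname{im}C=\mathcal V=\bigcap_{i<q}\ker MB^i$. The dimension of the left side is lower semicontinuous, and that of the right side is upper semicontinuous.

(2) Let $p(\tau,k)=\det(\tau-A)$. By (3) and Cayley–Hamilton, $p(B,k)C=Cp(A,k)=0$. By (S), $p(B,k)=QM$, which vanishes on $\mathcal V$.

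(3) The kernel of the matrix has dimension
$$\dim\ker C+\dim\{v\in\ker M:(B-\lambda)v\in\operatorname{im}C\}.$$
The last space is $B$-invariant, so it lies in $\mathcal V$. It is therefore the preimage of the $\lambda$-eigenspace in $\mathcal V/\operatorname{im}C$. If that eigenspace has dimension $\delta$, the kernel has dimension $d+\delta$ and the rank is $q-\delta$. ∎

**Remark (involutive systems).** In [1] the rows of $C$ are linearly independent over $\mathbb R$, and the rows of $M$ span their linear syzygies. In that setting an involutive symbol satisfies (S).

Indeed, the symbol module is $\mathbb R[k]^d/(\text{rows of }C)$, with the time covariable $\tau$ acting through $-A$. By Serre's criterion, involutivity means that this module has regularity 0 over $\mathbb R[\tau,k]$ [12, Ch. 6]. Regularity is computed by local cohomology [4, Ch. 4], so it is the same over $\mathbb R[k]$. Hence involutivity is equivalent to the existence of a linear free resolution over $\mathbb R[k]$, and this gives (S).

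By Lemma 5(3), Geroch's completeness condition at all nonzero real covectors [5, eq. (9)] says that there are no real spurious roots. So for an involutive symbol with $A$ strongly hyperbolic, **(H) holds if the constraints are complete in Geroch's sense, or if $A$ has constant multiplicities.**

### 3.2 A division lemma

Let $\mathbf a(z)$ be the list of all entries of $A^j,B^j,C^j,M^j$.

**Lemma 6.** Assume (S) at $z_0$. Let $X(a,k)$ be a row that is real-analytic near $(\mathbf a(z_0),k_0)$. If $X(\mathbf a(z),k)C(z,k)=0$ near $(z_0,k_0)$, then near that point
$$X(\mathbf a(z),k)=Q(z,k)M(z,k)$$
with $Q$ smooth.

*Proof.* Let $\mathcal O_a,\mathcal O_k,\mathcal O$ be the Noetherian local rings of analytic germs at $\mathbf a(z_0)$, at $k_0$ and at the pair. We use the standard facts that $\mathcal O$ is flat over $\mathcal O_a$ and that $\mathcal O_k$ is flat over $\mathbb R[k]$. The second fact extends (S) to rows over $\mathcal O_k$.

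Let $I\subset\mathcal O_a$ be the ideal of germs that vanish near $z_0$ after substituting $a=\mathbf a(z)$. Suppose $F\in\mathcal O$ vanishes after this substitution. Its Taylor coefficients in $k-k_0$ then lie in $I$, so $F\in I\mathcal O+(k-k_0)^j$ for all $j$. Krull's intersection theorem gives $F\in I\mathcal O$. Consequently $XC=0$ and $MC=0$ over $R=\mathcal O/I\mathcal O$.

Let $\mathfrak m$ be the maximal ideal of $\mathcal O_a/I$. By flatness,
$$\mathfrak m^jR/\mathfrak m^{j+1}R\cong(\mathfrak m^j/\mathfrak m^{j+1})\otimes_{\mathbb R}\mathcal O_k.$$
On rows with entries in this module, $C$ and $M$ act as $C(z_0,k)$ and $M(z_0,k)$.

Let $\langle M\rangle\subset R^q$ be the module generated by the rows of $M$. By (S), a row in $\mathfrak m^jR^q$ annihilated by $C$ is congruent modulo $\langle M\rangle$ to a row in $\mathfrak m^{j+1}R^q$. That row is again annihilated by $C$. By induction, $X\in\langle M\rangle+\mathfrak m^jR^q$ for all $j$. Krull's theorem gives $X\in\langle M\rangle$. Now substitute $a=\mathbf a(z)$. ∎

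### 3.3 Parts (a) and (b)

For (a), write $A,B$ in place of $A_K,B_K$. Let $S$ symmetrize $A$, so that $AS^{-1}$ is symmetric.

It suffices to construct $N$ and a symmetrizer near each point $p_0=(z_0,k_0)$ with $|k_0|=1$. Indeed, given local pairs $(N_i,H_i)$ and a partition of unity $\chi_i$ on $\Omega\times S^{n-1}$, put
$$H=\sum\chi_iH_i,\qquad N=H^{-1}\sum\chi_iH_iN_i.$$
Then $H(B+NM)=\sum\chi_iH_i(B+N_iM)$ is symmetric, and we extend $H,N$ by homogeneity.

At $p_0$, every eigenvalue of $B|_{\mathcal V}$ is an eigenvalue of $A$, and hence real. This follows from (3) on $\operatorname{im}C$, and from Lemma 5(2) on the quotient when it is nonzero.

The pair induced by $(B,M)$ on $\mathbb R^q/\mathcal V$ is observable, meaning that $\ker M$ contains no nonzero invariant subspace. The pole assignment theorem [13] says that for a real observable pair, $B+N_0M$ can be given any real spectrum by a real matrix $N_0$. Choose a constant $N_0$ so that the eigenvalues of
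$$B'=B+N_0M$$
on $\mathbb R^q/\mathcal V$ at $p_0$ are real, simple and outside the spectrum of $A(p_0)$. Call these eigenvalues *new*. On $\mathcal V$ we have $B'=B$.

For each eigenvalue $\mu$ of $B'(p_0)$, let $P_\mu$ and $\Pi_\mu$ be the Riesz projectors of $B'$ and $A$ for a fixed small circle about $\mu$. Near $p_0$ they are real and smooth, and $\sum P_\mu=I$. Since $B'C=CA$, we have $P_\mu C=C\Pi_\mu$. There are three cases.

*Case 1: $\mu$ is new.* Then $P_\mu$ has rank one, so $B'P_\mu=\lambda_\mu P_\mu$ with $\lambda_\mu$ real. Put $G_\mu=P_\mu P_\mu^T$.

*Case 2: $\mu$ is neither new nor spurious.* Then $\mu$ is not an eigenvalue of $B'(p_0)$ on $\mathbb R^q/\operatorname{im}C$. Thus $\operatorname{im}P_\mu C=\operatorname{im}P_\mu$ at $p_0$, and also nearby by lower semicontinuity of rank. Put
$$G_\mu=P_\mu CS^{-1}C^TP_\mu^T.$$
Then $B'G_\mu=P_\mu C(AS^{-1})C^TP_\mu^T$ is symmetric.

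*Case 3: $\mu$ is spurious.* This occurs only in (b). Since $\mu$ does not split and $A$ is diagonalizable, near $p_0$ we have
$$A\Pi_\mu=\lambda_\mu\Pi_\mu,\qquad \lambda_\mu=\operatorname{tr}(A\Pi_\mu)/\operatorname{tr}\Pi_\mu.$$
Hence $(B'-\lambda_\mu)P_\mu C=0$. The matrix $(B'-\lambda_\mu)P_\mu$ is an analytic function of $(\mathbf a(z),k)$. Lemma 6 gives $(B'-\lambda_\mu)P_\mu=Q_\mu M$ with $Q_\mu$ smooth. Put $G_\mu=P_\mu P_\mu^T$.

Set $N=N_0-\sum_{\text{Case 3}}Q_\mu$. On $\operatorname{im}P_\mu$, the matrix $B+NM$ equals $\lambda_\mu$ in Cases 1 and 3, and equals $B'$ in Case 2. So every $(B+NM)G_\mu$ is symmetric.

Each $G_\mu$ is positive semidefinite with range $\operatorname{im}P_\mu$. Therefore $G=\sum G_\mu$ is positive definite, and $H=G^{-1}$ symmetrizes $B+NM$. ∎

### 3.4 Part (c)

By (v), $CC^T+M^TM$ is positive definite. Hence so is $G=CS^{-1}C^T+M^TM$. The matrix $P=I-M^+M$ satisfies $PC=C$ and $PM^T=0$, and $B_K+NM=B_KP$. Thus
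$$(B_K+NM)G=B_KCS^{-1}C^T=C(A_KS^{-1})C^T$$
is symmetric. By (v) and Lemma 5(1), $M$ has locally constant rank, so $M^+$ is smooth.

For constant coefficients and bounded $S^{\pm1}$, the matrix $G$ is uniformly comparable to $CC^T+M^TM$. The latter is continuous and positive on the sphere, so $G^{\pm1}$ are bounded. The same computation works for complex $K$ and Hermitian $S$. ∎

## 4. Proof of Theorem 2

Write $\|\cdot\|_r$ for the $H^r(\mathbb T^n)$ norm and $\|\cdot\|$ for $\|\cdot\|_0$. Let $J_\varepsilon=J(\varepsilon D)$, where $J\in C_c^\infty$ is even, $0\le J\le1$, and $J=1$ near 0.

We use Bony's paradifferential operators $T_a$ and the following standard facts [9, Chs. 5–6]. All symbols are smooth in $k$.

* If $a$ has degree $m$ and is bounded in $x$, then $T_a$ has order $m$: it maps $H^r$ to $H^{r-m}$ for all $r$.
* If $a,b$ have degrees $m,m'$ and are Lipschitz in $x$, then $T_aT_b-T_{ab}$ has order $m+m'-1$, and $T_a^*-T_{a^*}$ has order $m-1$. Commutators with $\langle D\rangle^r$ and $J_\varepsilon$ also gain one order, uniformly in $\varepsilon$.
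* For a function $a(x)$ and $r>0$,
$$\|(a-T_a)\partial_jw\|\le c\|a\|_{W^{1,\infty}}\|w\|,\qquad 
\|(a-T_a)w\|_r\le c\|a\|_r\|w\|_{L^\infty}. \tag{4}$$

We recall the standard energy estimate [9, Ch. 7], since its proof is needed again in §5. Let $P(t,x,k)$ have degree 1 and symmetrizer $H$, both Lipschitz in $(t,x)$. For large $\mu$, the operator
$$\mathcal H=\tfrac12(T_H+T_H^*)+\mu\langle D\rangle^{-1}$$
satisfies $c^{-1}\le\mathcal H\le c$. This follows by comparing $T_H$ with $T_{H^{1/2}}^*T_{H^{1/2}}$, and $\mu,c$ depend only on spatial Lipschitz bounds and a lower bound for $H$. Moreover,
$$\partial_t\mathcal H\quad\text{and}\quad \mathcal HT_{iP}+(\mathcal HT_{iP})^*\quad\text{have order }0. \tag{5}$$
Differentiating $(\mathcal H\langle D\rangle^rw,\langle D\rangle^rw)$ gives
$$\|w(t)\|_r\le c\Big(\|w(0)\|_r+\int_0^t\|\partial_tw+T_{iP}w\|_r\Big). \tag{6}$$
This holds whenever $w$ and $\partial_tw+T_{iP}w$ lie in $L^2(0,T;H^r)$ and $w(0)\in H^r$, and then $w\in C([0,T];H^r)$. To see this, apply (6) to $J_\varepsilon w$ and to differences of such functions. The commutator $[J_\varepsilon,T_{iP}]$ is uniformly bounded on $H^r$ and tends strongly to zero.

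Now let $u$ be Lipschitz and evaluate all symbols along $u$. Suppose $B_K+NM$ is strongly hyperbolic. By the calculus and (4), the operators
$$\partial_t+T_{i(B_K+NM)}\quad\text{and}\quad \partial_t+B^j\partial_j+C^j\partial_jT_K+T_NM^j\partial_j$$
differ by an operator bounded on $L^2$. So (6) gives
$$
\|w(t)\|\le c_0\Big(\|w(0)\|+\int_0^t\big(\|w\|+\|(\partial_t+B^j\partial_j+C^j\partial_jT_K)w\|+\|M^j\partial_jw\|\big)\Big). \tag{7}
$$

The identities (2) hold in distributions for Lipschitz $u$. To prove this, write each term $P^j\partial_jw$ as $\partial_j(P^jw)-(\partial_jP^j)w$, apply (2) to mollifications of $u$, and use dominated convergence. Also $\psi[u(t)]$ is weakly continuous in $t$, so its trace at $t=0$ is the constraint of the data.

**Part (a).** Take $K=0$ and $N$ from Theorem 1(b). Since $e=0$, (2) gives
$$|(\partial_t+B^j\partial_j)\psi|+|M^j\partial_j\psi|\le c|\psi|. \tag{8}$$
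Apply (7) and Gronwall's inequality.

**Part (b).** Place the ball in a large torus. Extend $B,M,N,H$, evaluated along $u$, by composing with a Lipschitz retraction of the torus onto the ball. Then (7) holds with $K=0$.

Fix $R'<R$ and a cutoff $\chi\in C_c^\infty(|x|<R)$ equal to 1 on $|x|\le R'$. For $\gamma>0$ put
$$\varphi=\max(R'-|x|,0),\qquad w=e^{\gamma\varphi}\chi\psi.$$
Since $|\nabla\varphi|\le1$, and $\varphi=0$ wherever $\nabla\chi\ne0$, (7) and (8) give
$$\|w(t)\|\le\int_0^t\big((c_1+c_2\gamma)\|w\|+c_3\big).$$
The constants are independent of $\gamma$, and $c_2$ is also independent of $R'$. Hence $\|w(t)\|\le c_4e^{c_2\gamma t}$. Letting $\gamma\to\infty$ shows that $\psi=0$ where $\varphi>c_2t$. Finally let $R'\to R$. ∎

## 5. Proof of Theorem 3

**Choice of reduction.** In case (b) take $K=0$.

In case (a), Lemma 5(1) shows that $C^+$ and the orthogonal projector $\Pi=I-C^+C$ onto $\ker C$ are smooth. By (3), $A$ preserves $\ker C$. Take $K=-AC^+$, which is real, even and of degree 0. Then $A_K=A\Pi$. If $S_0$ symmetrizes $A|_{\ker C}$, then $S=\Pi S_0\Pi+I-\Pi$ symmetrizes $A_K$.

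In both cases, by Theorem 1, $A_K$ and some $B_K+NM$ are strongly hyperbolic.

**A nonlocal evolution.** We first solve
$$\partial_tu=F(t,u):=f-A^j\partial_ju-T_K\psi[u],\qquad u(0)=u_0, \tag{9}$$
with $K$ evaluated along $u$. The operator $T_K$ preserves real functions because $K$ is real and even.

Choose $\eta>0$ so that the closed $\eta$-neighbourhood of $u_0(\mathbb T^n)$ lies in $U$. Suppose that $0\le t\le1$, $\|v-u_0\|_{C^1}\le\eta$ and $\|v\|_s\le\rho$. The calculus, (4) and Moser's composition estimate give, for each $r\ge s$,
$$\|F(t,v)\|_{s-1}\le c(\rho),\qquad 
\|F(t,v)+T_{iA_K}v\|_r\le c(r,\rho)(1+\|v\|_r). \tag{10}$$
Also $F$ is continuous from $C^1$ to $L^2$.

For small $\varepsilon$, solve
$$\partial_tu_\varepsilon=J_\varepsilon F(t,J_\varepsilon u_\varepsilon),\qquad u_\varepsilon(0)=u_0.$$
This is a finite-dimensional ODE for $u_\varepsilon-u_0$. Work on the maximal interval in $[0,1]$ on which
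$$\|u_\varepsilon\|_s\le\rho,\qquad \|J_\varepsilon u_\varepsilon-u_0\|_{C^1}\le\eta. \tag{11}$$

Build $\mathcal H$ from the symmetrizer of $A_K$ along $J_\varepsilon u_\varepsilon$. Its upper and lower bounds are independent of $\rho$ and $\varepsilon$. Since $H^{s-1}\subset L^\infty$, (10) shows that (5) holds with constants $c(\rho)$.

If $u_0\in H^r$, then $w=\langle D\rangle^ru_\varepsilon$ satisfies
$$\|\partial_tw+J_\varepsilon T_{iA_K}J_\varepsilon w\|\le c(r,\rho)(1+\|w\|).$$
The commutator $[\mathcal H,J_\varepsilon]$ has order $-1$ uniformly. Differentiating $(\mathcal Hw,w)$ and using (5) therefore gives
$$\|u_\varepsilon(t)\|_r\le c_*e^{c(r,\rho)t}(1+\|u_0\|_r), \tag{12}$$
with $c_*\ge 1$ independent of $\rho$ and $\varepsilon$.

Take $\rho=2c_*(1+\|u_0\|_s)$ and fix $s'$ with $n/2+1<s'<s$. By (10), $\|u_\varepsilon(t)-u_0\|_{s-1}\le ct$. By interpolation, $u_\varepsilon(t)-u_0$ is small in $H^{s'}\subset C^1$ for small $t$, uniformly in $\varepsilon$. Together with (12), this makes both inequalities in (11) strict up to a time $T>0$ independent of small $\varepsilon$.

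By Arzelà–Ascoli, a subsequence converges in $C([0,T];H^{s'})$ to a solution $u$ of (9). It satisfies $u\in L^\infty H^s$ and $\partial_tu\in L^\infty H^{s-1}$, so it is Lipschitz. By (10) and the statement following (6), $u\in C([0,T];H^s)$. If $u_0$ is smooth, (12) bounds every $H^r$ norm on the same interval.

**The constraints.** Equation (9) says that $e=-T_K\psi$, so $\|e\|\le c\|\psi\|$. Substituting in (2) gives
$$\|(\partial_t+B^j\partial_j+C^j\partial_jT_K)\psi\|+\|M^j\partial_j\psi\|\le c\|\psi\|.$$
Since $\psi(0)=0$, (7) and Gronwall's inequality give $\psi=0$. Hence $e=0$, and $u$ solves the differential system (1). The equation $e=0$ gives the stated regularity in $t$.

**Uniqueness and stability.** The difference $w=u-\tilde u$ of two Lipschitz solutions satisfies
$$|\partial_tw+A^j\partial_jw|+|C^j\partial_jw|\le c|w|,$$
with coefficients evaluated along $u$. Hence $\|\partial_tw+T_{iA_K}w\|\le c\|w\|$. Apply (6) and Gronwall's inequality. ∎

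## 6. Proof of Theorem 4

We use two classical ideas: local non-solvability of the Mizohata operator, and the frequency cascades of De Giorgi, Pliś and Cohen (see [6, §13.6 and Ch. 26]). The new ingredient is a symmetric hyperbolic system whose subsidiary system has exponentially growing modes in the cokernel of the constraint operator.

### 6.1 The system

Use coordinates $(t,x,y,w)$ on $\mathbb R^4$, and put
$$Z=\partial_x+ix\partial_w,\qquad \bar Z=\partial_x-ix\partial_w,\qquad \Theta=[Z,\bar Z]=-2i\partial_w.$$
Let $a,\omega$ be real functions of $(t,y)$, and let $b$ be a complex function with $Zb=0$. Let $E_{ij}$ be the matrix units. On $u\in\mathbb C^4=\mathbb R^8$ define
$$
\mathcal A=\begin{pmatrix}0&a&0&0\\0&0&aZ&\omega\\0&a\bar Z&0&0\\b&0&0&-\partial_y\end{pmatrix},\qquad 
\mathcal C=Z\,I-\Theta E_{31},\qquad \mathcal B=\mathcal A+a\Theta E_{21}.
$$
We have $[Z,\mathcal A]=a\Theta E_{32}$, $E_{31}\mathcal A=aE_{32}$, $\mathcal AE_{31}=aZE_{21}$ and $[Z,\Theta]=0$. Therefore
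$$\mathcal C\mathcal A=\mathcal AZ=\mathcal B\mathcal C. \tag{13}$$
Take $e=\partial_tu-\mathcal Au-f$ and $\psi=\mathcal Cu-g$. If
$$\partial_tg=\mathcal Bg+\mathcal Cf, \tag{14}$$
then $\partial_t\psi-\mathcal B\psi=\mathcal Ce$ for all $u$. This is (2) with $M=0$.

The coefficients of $\partial_x,\partial_y,\partial_w$ in $\mathcal A$ are Hermitian, so their real forms are symmetric. The real determinant of $C(k)$ is $(k_x^2+x^2k_w^2)^4$, which is a nonzero polynomial at every point. The rows of $C$ therefore have no syzygies. Consequently:

* (S) holds, and there are no algebraic constraints and no further Geroch fields $M$.
* By the Remark in §3.1, the symbol is involutive.
* The rows of $(-C(k),\ \tau+B(k))$ are the Geroch fields required in [1], and (2) is their integrability condition. It is the only compatibility condition, so the system is involutive.

Conditions 1–3 of [3] also hold. The Kreiss condition follows from the symmetry of $A$.

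### 6.2 A solution of (14) that vanishes for $t\le0$

For $i\ge1$ let $I_i=(\frac1{i+1},\frac1i)$. Let $\theta_i$ be a smooth nondecreasing step from 0 to 1, with $\rho_i=\theta_i'\in C_c^\infty(I_i)$. Let $\tilde\rho_i\in C_c^\infty(I_i)$ equal 1 on $\operatorname{supp}\rho_i$. Obtain these by rescaling fixed functions, so that each derivative is bounded by a polynomial in $i$.

For $j\ge1$ put
$$\lambda_j=4^j,\qquad \kappa_j=\sqrt{2\lambda_j},\qquad \epsilon_j=e^{-j^2},\qquad \sinh\gamma_j=\kappa_j\epsilon_j^{-2}.$$
Then $\gamma_j=O(j^2)$. With $\sigma=t-y$, define
$$
\begin{aligned}
a&=\sum_j\gamma_j\kappa_j^{-1}\tilde\rho_j(y)\rho_{2j}(\sigma),&
V_j&=\epsilon_j^3\kappa_j^{-1}\rho_j(y)\sinh(\gamma_j\theta_{2j}(\sigma)),\\
\omega&=\sum_j\epsilon_j\rho_j(y)\tilde\rho_{2j+1}(\sigma),&
W_j&=\epsilon_j^3\rho_j(y)\theta_{2j+1}(\sigma)\cosh(\gamma_j\theta_{2j}(\sigma)),\\
\beta_j&=2\epsilon_j^2\epsilon_{j+1}^{-1}\tilde\rho_{j+1}(y)\rho_{2j+1}(\sigma),&
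m_j&=\epsilon_j^2\theta_{j+1}(y)\rho_{2j+1}(\sigma).
\end{aligned}
$$
In the coordinates $(y,\sigma)$, the fields $\partial_t$ and $Y:=\partial_t+\partial_y$ become $\partial_\sigma$ and $\partial_y$. The intervals $I_i$ are disjoint. On $I_l$ we have $\theta_i=1$ if $l<i$, and $\theta_i=0$ if $l>i$. Direct differentiation gives
$$
\partial_tV_j=aW_j,\qquad \partial_tW_j=\kappa_j^2aV_j+\omega m_j,\qquad 
\beta_jV_l=2\delta_{l,j+1}\,Ym_j. \tag{15}
$$

Let
$$\zeta=w-ix^2/2,\qquad G_j=e^{i\lambda_jw-\lambda_jx^2/2}.$$
Then $Z\zeta=0$, $\bar ZG_j=0$ and $\Theta G_j=\kappa_j^2G_j$. Define also
$$h(\xi)=e^{\xi^2/2}\int_{-\infty}^\xi\big(e^{-r^2}-2e^{-4r^2}\big)\,dr.$$
The integral over $\mathbb R$ vanishes, so $h$ is a Schwartz function. It satisfies $h'-\xi h=e^{-\xi^2/2}-2e^{-7\xi^2/2}$. Set
$$
b=\sum_j\beta_je^{-3i\lambda_j\zeta},\qquad g=\sum_j(V_j,W_j,0,m_j)\,G_j,
$$
$$
f=(0,0,0,f_4),\qquad f_4=\sum_j\lambda_j^{-1/2}(Ym_j)\,e^{i\lambda_jw}h(\sqrt{\lambda_j}\,x).
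$$

For each $r$, the $j$-th term of $a$ has $C^r$ norm $O(j^{c_r}2^{-j})$. The $j$-th terms of $\omega,b,g,f$ have $C^r$ norm $O(e^{-j^2+c_rj})$. So all these functions are smooth, and $Zb=0$. Every term is supported in $\{y>0,\sigma>0\}$, so all of them vanish for $t\le0$.

The first three rows of (14) read
$$\partial_tg_1=ag_2,\qquad \partial_tg_2=a\Theta g_1+\omega g_4,\qquad 0=a\bar Zg_2.$$
They follow from (15) and the properties of $G_j$. For the fourth row, (15) and $\lambda_{j+1}=4\lambda_j$ give
$$Yg_4-bg_1=\sum_j(Ym_j)e^{i\lambda_jw}\big(e^{-\lambda_jx^2/2}-2e^{-7\lambda_jx^2/2}\big)=Zf_4.$$
Thus (14) holds. Since $g=0$ at $t=0$, the data $u_0=0$ satisfy the constraints.

### 6.3 The constraints fail

Choose $y_j\in I_j$ with $\rho_j(y_j)\ge1$, and put $t_j=y_j+1/(2j)$. Then $t_j>0$ and $(t_j,y_j)\to0$. At $(t_j,y_j)$ we have $g_1=\nu_jG_j$, where $\nu_j=\epsilon_j\rho_j(y_j)\ge e^{-j^2}$.

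Suppose $u$ is a $C^1$ solution of (1) near the origin in $\{t\ge0\}$. For large $j$, the functions $U_j(x,w)=u_1(t_j,x,y_j,w)$ are uniformly bounded on a fixed disc about 0 of radius at most 1. There they satisfy
$$ZU_j=\nu_jG_j. \tag{16}$$

Let $\chi_0$ be a cutoff supported in this disc and equal to 1 near 0. Put $\varphi_j=\exp(-i\lambda_j\zeta-\lambda_j\zeta^2)$. Then $Z\varphi_j=0$, and on the disc
$$|\varphi_j|\le e^{-\lambda_j(x^2/4+w^2)}.$$
Multiply (16) by $\chi_0\varphi_j$ and integrate by parts. For some $\delta>0$,
$$\nu_j\int\chi_0\varphi_jG_j\,dx\,dw=-\int U_j\varphi_j\,Z\chi_0\,dx\,dw=O(e^{-\delta\lambda_j}).$$
On the other hand, $\varphi_jG_j=e^{-\lambda_j(x^2+\zeta^2)}$ has modulus at most $e^{-\lambda_j(3x^2/4+w^2)}$ on the disc. Rescaling $(x,w)$ by $\lambda_j^{-1/2}$ and using dominated convergence gives
$$\lambda_j\int\chi_0\varphi_jG_j\,dx\,dw\longrightarrow\pi.$$
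Hence $\nu_j=O(4^je^{-\delta4^j})$. This contradicts $\nu_j\ge e^{-j^2}$ and proves part (a).

### 6.4 Polynomial coefficients

We turn the coefficients into unknowns transported along a new space variable $s$. This device comes from counterexamples to nonlinear Holmgren uniqueness, due to Métivier [10] and Hörmander.

The unknowns are $u$, a real scalar $\chi$, and $v=(a,\omega,b,f,g)$. The evolution equations are
$$\partial_tu=\mathcal Au+\chi f,\qquad \partial_t\chi=0,\qquad \partial_tv=\partial_sv.$$
They are symmetric hyperbolic with polynomial coefficients. Write $e_u,e_\chi,e_v$ for their residuals. The constraints are
$$
\psi_u=\mathcal Cu-\chi g,\qquad \psi_\chi=\nabla_{x,y,w}\chi,
$$
$$
\psi_v=(\partial_sg-\mathcal Bg-\mathcal Cf,\ Zb,\ \nabla_{x,w}a,\ \nabla_{x,w}\omega).
$$

We check (2). First, $\partial_t\psi_\chi=\nabla_{x,y,w}e_\chi$. Second, $\psi_v$ has no explicit dependence on $t$ or $s$, so $(\partial_t-\partial_s)\psi_v$ is the linearization of $\psi_v$ applied to $e_v$. Third, the computation (13) and Leibniz's rule give
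$$\mathcal Ce_u=\partial_t\psi_u-\mathcal B\psi_u+\chi(\partial_tg-\mathcal Bg-\mathcal Cf)+\cdots.$$
The omitted terms are multiples of $Zb$, $\nabla_{x,w}a$, $\nabla_{x,w}\omega$, $\psi_\chi$ and $e_\chi$, with coefficients involving at most first derivatives. The bracket is the sum of a component of $e_v$ and a component of $\psi_v$. This proves the first identity in (2).

The constraint symbol is block diagonal. The blocks for $u$, $(g,f)$ and $b$ have no syzygies. The other blocks are gradients, which are resolved by Koszul complexes. Their curl identities hold exactly and provide $M$. So the resolution is linear, and all the structural assertions follow as in §6.1.

As data take $u=0$, and take for $v$ the functions of §6.2 with $t$ replaced by $s$. Take $\chi=e^{1/s}$ for $s<0$ and $\chi=0$ for $s\ge0$. Then $\chi g=0$, and all constraints hold.

Near the origin, any $C^1$ solution has $\chi=\chi(s)$, and $v$ equal to the functions of §6.2 at time $t+s$. On the slices $t=2t_j$, $s=-t_j$, $y=y_j$, the constraint $\psi_u=0$ gives (16) with $\nu_j$ replaced by
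$$e^{-1/t_j}\nu_j\ge e^{-j^2-2j}.$$
The argument of §6.3 again gives a contradiction. ∎
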